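\documentclass[tightenlines,prd,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Xin}{X^{\rm in}}
\newcommand{\Xup}{X^{\rm up}}
\newcommand{\bXin}{\bar X^{\rm in}}
\newcommand{\bXup}{\bar X^{\rm up}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Finding {\em all-order} post-Newtonian parameters from {\em exact} modes of the self-force redshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The change $\Delta U$ in the redshift factor of a small mass circling a Schwarzschild black hole has been expanded to 21.5 post-Newtonian (pN) order, and parts of its structure at higher orders have been conjectured from that expansion. We derive the structure to all orders. At any orbital radius, each radiative mode of this conservative quantity is fixed, up to a sign, by the energy fluxes at infinity and at the horizon and by the transmission probability of the black hole. In the pN regime each mode is an explicit combination of gamma functions and three power series with rational coefficients. This form accounts for every logarithm, half-integral power and transcendental number in the mode. It includes terms coupling the horizon to the wave zone, which earlier all-order expressions for $\Delta U$ omit.

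We obtain an exact expression for the half-integral part of each mode, and formulas for the two highest powers of the logarithm at every pN order. In particular, we prove the pattern that Shah, Friedman and Whiting observed through 10 pN order. The $k$th power of the logarithm first occurs at orders $3k+1$ and $3k+5.5$, and the coefficient of the highest power is a nonzero rational at integral orders and a nonzero rational multiple of $\pi$ at half-integral orders.
\end{abstract}

\maketitle

\section{Introduction}

The redshift factor of a circular orbit \cite{Det} links the post-Newtonian and self-force descriptions of a compact binary. Shah, Friedman and Whiting (SFW) \cite{SFW} computed its first-order change $\Delta U$ to very high numerical precision. They identified the coefficient of the highest logarithm through 10 pN order, and they discovered conservative terms of half-integral order, starting at 5.5 pN. These terms were traced to tails of tails \cite{BFW}; see \cite{Pratten} for recent work on them. The expansion was continued by Bini and Damour \cite{BD}, and then to 21.5 pN order by Kavanagh, Ottewill and Wardell (KOW) \cite{KOW} and by Johnson-McDaniel, Shah and Whiting (JSW) \cite{JSW}.

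Less is known about arbitrary orders. Blanchet, Foffa, Larrouturou and Sturani \cite{BFLS} obtained the leading logarithms at orders $3k+1$ from the renormalization group, and Munna and Evans \cite{ME} related leading logarithms of the redshift to those of the flux. The closest work to ours is that of JSW. From their coefficients they inferred two partial factorizations of the modes, as truncated series. Assuming that the exponentials in these persist, they predicted the first five appearances of each power of the logarithm, at both integral and half-integral orders. Their data also contain terms that belong to neither factorization.

Here we work with the exact modes, and we obtain three results.
\begin{itemize}
\item (1) Each radiative mode of $\Delta U$ is an algebraic function of dissipative quantities, Eq.~(\ref{R1}). No pN expansion is involved.
\item (2) The whole non-rational content of each mode has the closed form (\ref{R2}). The two factorizations of JSW correspond to its terms linear in two quantities $a$ and $b$. The nonlinear terms supply everything else.
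\item (3) The half-integral part of each mode is given exactly by Eq.~(\ref{halfexact}). The first {\em six} appearances of each power of the logarithm follow from Eqs.~(\ref{intflux}) and (\ref{halfflux}); the sixth requires the coupling of $a$ to $b$. The highest logarithm at every order is given by Eqs.~(\ref{topint}) and (\ref{tophalf}), and its coefficient never vanishes.
\end{itemize}

Our method rests on the series of Mano, Suzuki and Takasugi (MST) \cite{MST} and on monodromy arguments of the kind used in \cite{CLMR}. Gamma-function connection coefficients are familiar from \cite{MST,BILT}. They have been used to resum fluxes and waveforms \cite{JM,ILPZ,CNFM}, including the mixing with the tidal response for scalar waves \cite{CSZ}. Our contribution is the corresponding treatment of the conservative field at the particle.

A particle of mass $\mathfrak m$ on a circular geodesic of angular velocity $\Omega$, about a black hole of mass $M$, has redshift factor
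\begin{equation}
U=u^t=(1-3y)^{-1/2},\qquad y:=1/R:=(M\Omega)^{2/3}.
\end{equation}
At fixed $\Omega$ the renormalized metric perturbation changes it by $\Delta U=\frac12Uh^{\rm ren}_{\alpha\beta}u^\alpha u^\beta$. We write the pN expansion as
\begin{equation}
\Delta U=\sum_{n,k}c_{n,k}\frac{\log^kR}{R^{n+1}},
\label{series}
\end{equation}
where the order $n$ is integral or half-integral. The coefficients $\alpha_n,\beta_n,\gamma_n,\delta_n$ of SFW are $c_{n,0},\dots,c_{n,3}$. As in \cite{BD,KOW,JSW}, the series is defined by expanding each multipole and then taking the regularized sum over $\ell$. We do not address its convergence.

Sect.~\ref{review} collects the published results that we use. Sect.~\ref{results} states our results, and Sect.~\ref{derivation} derives them and compares them with known coefficients. We use signature $-+++$, set $G=c=M=1$, and omit a factor $\mathfrak m$ from $\Delta U$ and $\mathfrak m^2$ from the fluxes.

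\section{Review of the modes of $\Delta U$}
\label{review}

The multipoles $\ell=0,1$, the static modes $m=0$ and the regularization parameter all have expansions in integral powers of $y$, without logarithms \cite{Det,BD,KOW}. We therefore take $\ell\ge2$ and $1\le m\le\ell$. The label $\ell m$, often suppressed, denotes the sum of the $+m$ and $-m$ contributions.

Let $\omega=m\Omega$, $\xi=2/r$, $z=\omega r$ and $\epsilon=2\omega=\xi z$. At the particle, $r=r_0=R$, we have
\begin{equation}
\xi_0=2y,\qquad z_0=my^{1/2},\qquad \epsilon=2my^{3/2}.
\label{orbit}
\end{equation}
With $D=r\,d/dr$, the Regge-Wheeler equation reads
\begin{equation}
(D-\ell-1)(D+\ell)X=VX,\qquad V:=\xi(D-3)(D+1)-\frac{z^2}{1-\xi}.
\label{RW}
\end{equation}
The Wronskian $W[X,Y]=(1-\xi)(XY'-X'Y)$ of two solutions is constant. Let $\Xin\sim e^{-i\omega r_*}$ at the horizon and $\Xup\sim e^{i\omega r_*}$ at infinity, with $r_*$ the tortoise coordinate, and put $W=W[\Xin,\Xup]$. The transmission probability of the potential barrier is $\cT=4\omega^2/|W|^2$.

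KOW give the retarded metric perturbation in terms of $\Xin$ and $\Xup$. Inserting their Eqs.~(3.1), (3.8) and (3.12) into $\frac12U^3(h_{tt}+2\Omega h_{t\phi}+\Omega^2h_{\phi\phi})$ gives
\begin{equation}
\Delta U_{\ell m}=\Rea\cG,\qquad \cG=-N\,\frac{L[\Xin]\,L[\Xup]}{W},
\label{mode}
\end{equation}
where $L$ is a real linear functional evaluated at $r_0$. Let $\lambda=(\ell-1)(\ell+2)/2$, and evaluate the spherical harmonics on the equator. For $\ell+m$ odd,
\begin{equation}
N=\frac{8\pi U^4y^3|\partial_\theta Y_{\ell m}|^2}{\lambda(\lambda+1)},\qquad L[X]=(1-2y)(X+DX).
\label{Lodd}
\end{equation}
For $\ell+m$ even,
\begin{align}
N={}&\frac{8\pi U^4y^2|Y_{\ell m}|^2}{\lambda(\lambda+1)[\lambda^2(\lambda+1)^2+9m^2y^3]},\nonumber\\
L[X]={}&\big[\lambda(\lambda+1)^2-\lambda(\lambda+1)(\lambda+m^2+4)y+3(2\lambda^2+3\lambda+1-m^2)y^2+6(m^2-\lambda-1)y^3\big]X\nonumber\\
&+(1-2y)\big[\lambda(\lambda+1)(1-2y)+3(\lambda+1-m^2)y^2\big]DX.
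\label{Leven}
\end{align}
The same $L$ acts on both solutions because, in the notation of KOW, $K^{\rm up}=-h^{\rm up}_{tt}$ and $K^{\rm in}-r_0h^{\rm in}_{tt}=r_0^3h^{\rm up}_{tt}$ at $r=r_0$, and likewise for the primed coefficients.

Let $F^\infty$ and $F^H$ be the energy fluxes of the mode at infinity and at the horizon. The equation of motion $du_t/d\tau=\frac12u^\alpha u^\beta\partial_th_{\alpha\beta}$ gives an energy loss rate $\omega\Ima\cG/U^2$, which equals $F^\infty+F^H$ by the balance law \cite{Galtsov,Det}. The master function is $L[\Xin]\Xup$ outside the orbit and $L[\Xup]\Xin$ inside, up to a common factor. A wave of unit amplitude carries the same flux at either end. Hence, with $I_{\infty}:=U^2F^{\infty}/\omega$ and $I_H:=U^2F^H/\omega$,
\begin{equation}
I_\infty+I_H=\Ima\cG,\qquad I_\infty:I_H=|L[\Xin]|^2:|L[\Xup]|^2 .
\label{balance}
\end{equation}

Finally, the MST series are \cite{MST,KOW}
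\begin{align}
\Xin&\propto e^{-iz}\xi^{1+i\epsilon}(1-\xi)^{-i\epsilon}\sum_{n=-\infty}^\infty p_n\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(1-2i\epsilon)}\,{}_2F_1(\alpha,\beta;1-2i\epsilon;1-1/\xi),\label{MSTin}\\
\Xup&\propto e^{iz}z^{\nu+1}(1-\xi)^{-i\epsilon}\sum_{n=-\infty}^\infty q_n(-2iz)^n\,\Psi(n+\nu+1-i\epsilon,2n+2\nu+2;-2iz).\label{MSTup}
\end{align}
Here $\alpha=n+\nu-1-i\epsilon$, $\beta=-n-\nu-2-i\epsilon$, and $\Psi$ is Tricomi's function. With $p_0=q_0=1$, the $p_n$ and $q_n$ have expansions in $i\epsilon$ with rational coefficients. Only finitely many $n$ contribute at a given pN order (Tables III and V of KOW). The renormalized angular momentum is
\begin{equation}
\nu=\ell+\delta,\qquad \delta=\nu_2\epsilon^2+O(\epsilon^4),\qquad
\nu_2=-\frac{15\Lambda^2+13\Lambda+24}{2\Lambda(4\Lambda-3)(2\ell+1)}<0,\qquad \Lambda=\ell(\ell+1).
\label{nu}
\end{equation}

\section{Results}
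\label{results}

\subsection{Exact modes}

{\bf Result 1.} {\em For every $R>3$,}
\begin{equation}
\Delta U_{\ell m}=\pm\frac{U^2}{\omega}\sqrt{\frac{4F^\infty_{\ell m}F^H_{\ell m}}{\cT_\ell(\omega)}-\big(F^\infty_{\ell m}+F^H_{\ell m}\big)^2}\;.
\label{R1}
\end{equation}
{\em The sign is $(-1)^{\ell+m}$ at large $R$, and it can change only at a zero of the square root.}

To describe the pN structure, define
\begin{align}
Q&=|\Gamma(1+\delta+i\epsilon)|^2\,\frac{\sin\pi(\delta+i\epsilon)}{i\pi\epsilon}
=\Big(1+\frac{\delta}{i\epsilon}\Big)\frac{\Gamma(1+\delta-i\epsilon)}{\Gamma(1-\delta-i\epsilon)},\label{Q}\\
S_\infty&=(2z_0)^{2\delta}\,\frac{\Gamma(1-2\delta)}{\Gamma(1+2\delta)}\,Q,\qquad
S_H=\xi_0^{2\delta}\,\frac{\Gamma(1-2\delta)}{\Gamma(1+2\delta)}\,Q^2 .\label{S}
\end{align}

{\bf Result 2.} {\em For each mode and sufficiently large $R$,}
\begin{equation}
\cG=g\,\frac{(1+a)(1+b)}{1-ab},\qquad a=e^{-i\pi\delta}AS_\infty,\qquad b=BS_H,
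\label{R2}
\end{equation}
{\em where $g$, $A$, $B$ and $\delta$ are real, and their pN expansions are power series in $y$ with rational coefficients. Their orders are $A=O(y^{\ell-1})$, $B=O(y^{2\ell+1})$, and $g=O(y)$ or $O(y^2)$ for $\ell+m$ even or odd. The same quantities give the fluxes:}
\begin{equation}
I_\infty=g\,\frac{|1+b|^2\Ima a}{|1-ab|^2},\qquad I_H=g\,\frac{|1+a|^2\Ima b}{|1-ab|^2}.
\label{R2flux}
\end{equation}
{\em Consequently, each pN coefficient of $\Delta U_{\ell m}$ is a polynomial with rational coefficients in}
\begin{equation}
\cL_m:=\gamma+\log(2my^{1/2}),\qquad \log 2y,\qquad \pi,\qquad \zeta(3),\ \zeta(5),\ \dots,
\label{list}
\end{equation}
{\em with $\gamma$ the Euler constant. The polynomial is even in $\pi$ at integral orders and odd in $\pi$ at half-integral orders.}

Since $\cG-g$ starts at order $y^\ell$ or later, only finitely many modes contribute to any logarithmic or half-integral term of (\ref{series}).

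\subsection{Coefficients at all pN orders}

Put
\begin{equation}
x:=y^3\log R,\qquad d:=-4m^2\nu_2>0,\qquad \hat a:=AS_\infty ,
\end{equation}
so that $\delta=-dy^3+O(y^6)$. We write $O_x(y^p)$ for a series in $y^{1/2}$ that starts at $y^p$ or later and whose coefficients are power series in $x$. The term $y^px^k$ has pN order $n=3k+p-1$. An equation with remainder $O_x(y^p)$ is therefore a statement about infinitely many pN orders.

{\bf Result 3.} {\em The terms of half-integral order in a mode are exactly those of}
\begin{equation}
\Delta U^{\rm half}_{\ell m}=g\sin\pi\delta\;\Ima\frac{\hat a(1+b)^2}{1-2\hat ab\cos\pi\delta+\hat a^2b^2}.
\label{halfexact}
\end{equation}
{\em The full redshift and its half-integral part satisfy}
\begin{align}
\Delta U={}&\Delta U_0+\sum_{\ell m}\frac{U^2}{\omega}\left[\frac{e^{-2\pi\epsilon}-\cos2\pi\nu}{\sin2\pi\nu}F^\infty_{\ell m}
+\frac{1-\cos2\pi\nu\cosh2\pi\epsilon}{\sin2\pi\nu\,\sinh2\pi\epsilon}F^H_{\ell m}\right]
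-\frac{37632}{11449}\,y^7e^{856x/35}+O_x(y^8),
\label{intflux}\\
\Delta U^{\rm half}={}&\sum_{\ell m}\frac{U^2}{2\omega}\,(1+e^{-2\pi\epsilon})\tan(\pi\nu)\,F^\infty_{\ell m}
-\frac{8192\pi}{75}\,y^{23/2}e^{856x/35}+O_x(y^{25/2}),
\label{halfflux}
\end{align}
{\em where $\Delta U_0$ is a series in integral powers of $y$ without logarithms.}

Logarithms occur with $p=2,3,\dots$, and half-integral terms with $p=\frac{13}2,\frac{15}2,\dots$. Eqs.~(\ref{intflux}) and (\ref{halfflux}) cover the first six values in each list. They therefore fix the two highest powers of $\log R$ at every order, excluding only the logarithm-free terms of integral order. The dependence of the fluxes on $x$ is given by (\ref{R2flux}). The input needed is thus finite: $\nu$ through $\epsilon^4$, and the fluxes through 5 pN order beyond the quadrupole formula \cite{TTS,TMT}. The two explicit exponentials arise from the product $ab$ and are absent from the predictions of JSW.

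For the highest power we can be fully explicit. Write $F^\infty_{\ell m}=\frac{32}5y^5\eta_{\ell m}$, and let $e_0,e_1,e_2$ be the coefficients of $y^0,y^1,y^2$ in $U^2\eta_{\ell m}$. Table~\ref{table} lists them, using the 2 pN fluxes of \cite{TTS}.

{\bf Result 4.} {\em There are no half-integral terms below 5.5 pN order. The highest power of $\log R$ at order $n$ is exactly $\lfloor(n-1)/3\rfloor$ for integral $n\ge4$, and exactly $\lfloor(n-5.5)/3\rfloor$ for half-integral $n\ge5.5$. For $j=0,1,2$ its coefficient is}
\begin{align}
c_{3k+1+j,\,k}&=\frac{64}{5\,k!}\sum_{\ell m}e_j\,d^{\,k-1},& k&\ge1,\label{topint}\\
c_{3k+5.5+j,\,k}&=-\frac{32\pi}{5\,k!}\sum_{\ell m}\frac{e_j}{m}\,d^{\,k+1},& k&\ge0.\label{tophalf}
\end{align}

This proves the pattern seen by SFW. The case $j=0$ of (\ref{topint}) corresponds to the leading logarithms of \cite{BFLS}. The other cases lie within the range that JSW predicted conditionally.

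\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(\ell,m)$ & $d$ & $e_0$ & $e_1$ & $e_2$\\
\hline
$(2,2)$ & $856/105$ & $1$ & $-44/21$ & $-3532/1323$\\
$(2,1)$ & $214/105$ & $0$ & $1/36$ & $25/504$\\
$(3,3)$ & $78/7$ & $0$ & $1215/896$ & $-6075/896$\\
$(3,2)$ & $104/21$ & $0$ & $0$ & $5/63$\\
$(3,1)$ & $26/21$ & $0$ & $1/8064$ & $-1/3456$\\
$(4,4)$ & $50272/3465$ & $0$ & $0$ & $1280/567$\\
$(4,2)$ & $12568/3465$ & $0$ & $0$ & $5/3969$\\
\hline
\end{tabular}
\caption{Data for Eqs.~(\ref{topint}) and (\ref{tophalf}). All other modes have $e_0=e_1=e_2=0$.}
\label{table}
\end{table}

\section{Analytic extraction and remainder analysis}
\label{derivation}

\subsection{The modes in terms of the fluxes}

Write $\Xin=C(\bXup+\varrho\Xup)$. Then $W=2i\omega C$, and constancy of $W[\Xin,\bXin]$ gives $|C|^{-2}=1-|\varrho|^2$. Put $v=L[\Xup]$. Because $L$ is real, $L[\Xin]=C(\bar v+\varrho v)$. Eq.~(\ref{mode}) then gives
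\begin{equation}
\Ima\cG=\frac N{2\omega}\big[|v|^2+\Rea(\varrho v^2)\big]
=\frac N{4\omega}\big[|\bar v+\varrho v|^2+(1-|\varrho|^2)|v|^2\big]
=\frac{N\omega}{|W|^2}\big(|L[\Xin]|^2+|L[\Xup]|^2\big).
\end{equation}
By (\ref{balance}),
\begin{equation}
I_\infty=\frac{N\omega|L[\Xin]|^2}{|W|^2},\qquad I_H=\frac{N\omega|L[\Xup]|^2}{|W|^2}.
\label{II}
\end{equation}
Their product is $\omega^2|\cG|^2/|W|^2=\cT|\cG|^2/4$. Hence $(\Rea\cG)^2=4I_\infty I_H/\cT-(I_\infty+I_H)^2$, which is (\ref{R1}). The sign at large $R$ is found in Sect.~\ref{assembly}.

\subsection{Two real solutions with rational expansions}

Put $r=r_0s$, and regard $\xi_0$ and $w=z_0^2$ as independent small parameters, with $\epsilon^2=\xi_0^2w$. We seek solutions $X=\sum_{j\in\mathbb Z}X_js^{j+\sigma}$ of (\ref{RW}) with $|\sigma|<1/2$ and finite norm $\sum_j(1+j^2)|X_j|$.

The left side of (\ref{RW}) multiplies $X_j$ by $(j+\sigma-\ell-1)(j+\sigma+\ell)$. The modulus of this factor exceeds a positive constant times $1+j^2$, unless $j=\ell+1$ or $j=-\ell$. The operator $V$ maps our sequences to summable ones, with norm $O(|\xi_0|+|w|)$. A convergent Neumann series therefore expresses all other $X_j$ linearly in terms of $X_{\ell+1}$ and $X_{-\ell}$. The result is analytic in $(\xi_0,w,\sigma)$, with rational Taylor coefficients.

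Each factor $\xi_0$ lowers $j$ by one, and each factor $w$ raises it by two. The two remaining equations thus have the form
\begin{equation}
\begin{pmatrix}\sigma(\sigma+2\ell+1)-\epsilon^2k_1&-\xi_0w^{\ell+1}k_2\\[2pt]
-\xi_0^{2\ell+1}k_3&\sigma(\sigma-2\ell-1)-\epsilon^2k_4\end{pmatrix}
\begin{pmatrix}X_{\ell+1}\\X_{-\ell}\end{pmatrix}=0,
\label{matrix}
\end{equation}
where the $k_i(\epsilon^2,\sigma)$ are analytic with rational Taylor coefficients.

We need three of their values at the origin. Let $T_j=(j-3)(j+1)$ and $E_j=(j-\ell-1)(j+\ell)$. When $w=0$ the only path from $j=\ell+1$ to $j=-\ell$ descends one step at a time and contains the factor $T_3=0$. Hence $k_3(0,0)=0$. The six closed paths of order $\xi_0^2w$ from $j=\ell+1$ give
\begin{equation}
k_1(0,0)=-1-\frac{T_{j+1}}{E_{j+1}}-\frac{T_j}{E_{j-1}}-\frac{T_{j+2}T_{j+1}}{E_{j+2}E_{j+1}}-\frac{T_jT_{j+1}}{E_{j-1}E_{j+1}}-\frac{T_jT_{j-1}}{E_{j-1}E_{j-2}}=(2\ell+1)\nu_2 .
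\end{equation}
Replacing $\ell$ by $-\ell-1$ gives the same value for $k_4(0,0)$.

Now put $\sigma=\epsilon^2\mu$ and divide (\ref{matrix}) by $\epsilon^2$. The diagonal entries become $(2\ell+1)(\mu-\nu_2)$ and $-(2\ell+1)(\mu+\nu_2)$, up to $O(\epsilon^2)$. The off-diagonal entries become $w^\ell/\xi_0$ and $\xi_0^{2\ell+1}$ times analytic functions of $(\epsilon^2,\mu)$, so their product is $O(\epsilon^{2\ell})$. Since $\nu_2\ne0$, the determinant has simple zeros at $\mu=\pm\nu_2$ when $\epsilon=0$. The implicit function theorem gives two exponents $\sigma$, analytic in $\epsilon^2$ with rational coefficients. Their sum vanishes because the Wronskian is single valued. They are the exponents $\pm\delta$ of (\ref{nu}).

Call the corresponding real solutions $X_+$ and $X_-$, normalized by $X_{\ell+1}=1$ and $X_{-\ell}=1$ respectively. By (\ref{matrix}), the other free coefficient is $\xi_0^{2\ell+1}$ for $X_+$, and $w^\ell/\xi_0$ for $X_-$, times a power series in $\epsilon^2$ with rational coefficients. On the orbit $w^\ell/\xi_0=m^{2\ell}y^{\ell-1}/2$. Thus $X_\pm$ and $DX_\pm$ at $r_0$ are power series in $y$ with rational coefficients, and
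\begin{equation}
X_\pm=1+O(y),\qquad DX_+=\ell+1+O(y),\qquad DX_-=-\ell+O(y).
\label{lead}
\end{equation}
Let $W_0=W[X_+,X_-]$. With our normalization $r_0W_0$ is independent of $r_0$ at fixed $\epsilon$, so $r_0W_0=-(2\ell+1)+O(\epsilon^2)$.

\subsection{The boundary conditions}

Neither $\Xup$ nor $\Xin$ is a multiple of a real solution, so we may write
\begin{equation}
\Xup\propto X_-+\kappa_\infty X_+,\qquad \Xin\propto X_++\kappa_HX_- .
\label{conn}
\end{equation}
We shall show that
\begin{equation}
\kappa_\infty=\frac{z_0^{2\ell}}{\xi_0}\,\rho_\infty\,e^{-i\pi\delta}S_\infty,\qquad \kappa_H=\xi_0^{2\ell+1}\rho_H\,S_H,
\label{kappa}
\end{equation}
where $\rho_\infty$ and $\rho_H$ are real and have expansions in nonnegative powers of $\epsilon^2$ with rational coefficients.

{\em Rationality.} In (\ref{MSTin}) and (\ref{MSTup}) use the standard identities
\begin{align}
\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(c)}{}_2F_1(\alpha,\beta;c;1-1/\xi)&=\frac{\Gamma(\alpha)\Gamma(\beta-\alpha)}{\Gamma(c-\alpha)}\,\xi^\alpha\,{}_2F_1(\alpha,c-\beta;\alpha-\beta+1;\xi)+(\alpha\leftrightarrow\beta),\\
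\Psi(p,q;Z)&=\frac{\Gamma(1-q)}{\Gamma(p-q+1)}{}_1F_1(p;q;Z)+\frac{\Gamma(q-1)}{\Gamma(p)}Z^{1-q}{}_1F_1(p-q+1;2-q;Z).
\end{align}
Each solution splits into $s^{\delta}$ times a Laurent series in $s$ and $s^{-\delta}$ times another. These parts are multiples of $X_+$ and $X_-$. The multiples are the coefficients of $s^{\ell+1+\delta}$ and $s^{-\ell-\delta}$.

Shifting the argument of a gamma function by an integer multiplies it by a rational function of $\delta$ and $i\epsilon$. Apart from such rational functions and a factor common to both parts, every term therefore carries the following factor:
\begin{equation}
\begin{array}{c|cc}
 & X_+\ \text{part} & X_-\ \text{part}\\ \hline
\Xup\rule{0pt}{20pt} & \dfrac{\Gamma(1-2\delta)}{\Gamma(1-\delta-i\epsilon)} & (-2iz_0)^{-2\delta}\dfrac{\Gamma(1+2\delta)}{\Gamma(1+\delta-i\epsilon)}\\[12pt]
\Xin & \quad\xi_0^{-\delta}\dfrac{\Gamma(1+2\delta)\Gamma(1-\delta-i\epsilon)}{\Gamma(1+\delta-i\epsilon)}\quad & \xi_0^{\delta}\dfrac{\Gamma(1-2\delta)\Gamma(1+\delta-i\epsilon)}{\Gamma(1-\delta-i\epsilon)}
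\end{array}
\end{equation}
What remains is a series in $\xi$ and $iz=i\epsilon/\xi$, with finitely many terms at each pN order. Its coefficient of $s^j$ is $\xi_0^{-j}$ times a Laurent series in $i\epsilon$ with rational coefficients. Taking ratios, and using $(-2iz_0)^{2\delta}=e^{-i\pi\delta}(2z_0)^{2\delta}$ and the second form of (\ref{Q}), we obtain (\ref{kappa}) with $\rho_\infty$ and $\rho_H$ Laurent series in $i\epsilon$ with rational coefficients.

{\em Reality at infinity.} Let $\cM$ denote continuation along $r\to re^{2\pi i}$ with $|r|>2$, so that $\cM X_\pm=e^{\pm2\pi i\delta}X_\pm$. The asymptotic form $\Xup\sim{\rm const}\times e^{iz}z^{i\epsilon}$ holds for $-\pi<\arg z<2\pi$ \cite{Olver}. In the sector $-\pi<\arg z<0$, the growing exponential therefore cancels in $(\cM-e^{-2\pi\epsilon})\Xup$. This combination must be a multiple of the decaying solution $\bXup\propto X_-+\bar\kappa_\infty X_+$. Hence
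\begin{equation}
\frac{\bar\kappa_\infty}{\kappa_\infty}=\frac{e^{2\pi i\delta}-e^{-2\pi\epsilon}}{e^{-2\pi i\delta}-e^{-2\pi\epsilon}}
=-e^{2\pi i\delta}\,\frac{\sin\pi(\delta-i\epsilon)}{\sin\pi(\delta+i\epsilon)} .
\end{equation}
By the first form of (\ref{Q}), $e^{-i\pi\delta}S_\infty$ obeys the same relation. Thus $\rho_\infty$ is real.

{\em Reality at the horizon.} Continuation $\cM_H$ around $r=2$ multiplies $\Xin\sim(r-2)^{-i\epsilon}$ by $e^{2\pi\epsilon}$, and $\bXin$ by $e^{-2\pi\epsilon}$. The product $\cM\cM_H^{-1}$ is continuation around $r=0$. The exponents there are $3$ and $-1$, so its trace is $2$. Evaluating the trace in the basis $X_\pm$ gives
\begin{equation}
\frac{2\bar\kappa_H\cos2\pi(\delta+i\epsilon)-2\kappa_H\cos2\pi(\delta-i\epsilon)}{\bar\kappa_H-\kappa_H}=2,
\end{equation}
that is, $\bar\kappa_H\sin^2\pi(\delta+i\epsilon)=\kappa_H\sin^2\pi(\delta-i\epsilon)$. Thus $\kappa_H/Q^2$ is real, and so is $\rho_H$. A real series in $i\epsilon$ with rational coefficients contains only even powers.

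{\em Absence of poles.} Let $\epsilon\to0$ at fixed $\xi_0$. Then $\Xin$ tends to the static solution that grows like $r^{\ell+1}$, while $X_-$ tends to the decaying one and $X_+$ has a finite limit. Hence $\kappa_H=-W[X_+,\Xin]/W[X_-,\Xin]$ stays finite. Since $S_H\to1$, $\rho_H$ has no pole.

Next let $\xi_0\to0$ at fixed $z_0$, which is the flat-space limit. Then $\Xup$ becomes a multiple of $zh^{(1)}_\ell(z)$, and $X_+\to(2\ell+1)!!\,zj_\ell(z)/z_0^{\ell+1}$. By (\ref{conn}),
\begin{equation}
\frac{W[\Xup,\bXup]}{|W[X_+,\Xup]|^2}=\frac{2i\Ima\kappa_\infty}{W_0},
\end{equation}
so $\Ima\kappa_\infty\to z_0^{2\ell+1}/[(2\ell+1)!!(2\ell-1)!!]$. Also $\Ima(e^{-i\pi\delta}S_\infty)=-\nu_2\epsilon\,[1+o(1)]$. Therefore
\begin{equation}
\rho_\infty=-\frac1{\nu_2\,(2\ell+1)!!\,(2\ell-1)!!}+O(\epsilon^2).
\label{rho0}
\end{equation}
This establishes (\ref{kappa}).

\subsection{Assembling the modes}
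\label{assembly}

Let $L_\pm=L[X_\pm]$. The Wronskian of $X_++\kappa_HX_-$ with $X_-+\kappa_\infty X_+$ is $(1-\kappa_\infty\kappa_H)W_0$. Eq.~(\ref{mode}) therefore becomes (\ref{R2}), with $a=\kappa_\infty L_+/L_-$, $b=\kappa_HL_-/L_+$ and
\begin{equation}
g=-\frac{NL_+L_-}{W_0},\qquad A=\frac{m^{2\ell}y^{\ell-1}}{2}\,\rho_\infty\frac{L_+}{L_-},\qquad B=(2y)^{2\ell+1}\rho_H\frac{L_-}{L_+}.
\label{gAB}
\end{equation}
By (\ref{lead}), the constant terms of $L_+$ and $L_-$ are $\ell+2$ and $1-\ell$ for $\ell+m$ odd. For $\ell+m$ even they are $\frac12\lambda(\lambda+1)$ times $(\ell+1)(\ell+2)$ and $\ell(\ell-1)$. None vanishes. The numbers $\pi|Y_{\ell m}|^2$ and $\pi|\partial_\theta Y_{\ell m}|^2$ are rational on the equator. Hence $g$, $A$ and $B$ have the stated properties. The sign of $g$ is $(-1)^{\ell+m}$, which completes Result 1.

To obtain (\ref{R2flux}), replace $\omega$ in (\ref{II}) by $W[\bXup,\Xup]/2i$ for $I_\infty$, and by $W[\Xin,\bXin]/2i$ for $I_H$. Both expressions are then independent of normalization. For the combinations (\ref{conn}), the two replacements equal $-W_0\Ima\kappa_\infty$ and $-W_0\Ima\kappa_H$, and (\ref{R2flux}) follows.

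Finally, use $\log\Gamma(1+t)=-\gamma t+\sum_{k\ge2}\zeta(k)(-t)^k/k$ in (\ref{Q}) and (\ref{S}). The logarithms and $\gamma$ combine into $e^{2\delta\cL_m}$ in $S_\infty$ and $e^{2\delta\log2y}$ in $S_H$. Even zeta values are rational multiples of even powers of $i\pi$. Thus $\cG$ is a series with rational coefficients in $y$, $i\epsilon$, $i\pi$, $\cL_m$, $\log 2y$ and the odd zeta values. Its real part consists of the monomials of even total degree in $i\epsilon$ and $i\pi$. The half-integral orders are the odd powers of $\epsilon$, so they carry odd powers of $\pi$. This completes Result 2.

We shall need the leading terms of the $(2,2)$ mode. Eqs.~(\ref{rho0}) and (\ref{gAB}) give $g$ and $A$. The ratio $F^H_{22}/F^\infty_{22}$ is $2B/A$ at leading order by (\ref{R2flux}), and it is known to be $y^4$ \cite{PS}. Up to relative corrections $O(y)$,
\begin{equation}
g=\frac34y,\qquad A=\frac{224}{107}y,\qquad B=\frac{112}{107}y^5,\qquad
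gAB=\frac{18816}{11449}y^7,\qquad gAB\delta^2=\frac{8192}{75}y^{13}.
\label{22}
\end{equation}
Every other mode has $gAB=O(y^8)$.

\subsection{Logarithms and half-integral orders}

From (\ref{Q}),
\begin{equation}
Q=\frac{|\Gamma(1+\delta+i\epsilon)|^2}{\pi\epsilon}\,(\cos\pi\delta\sinh\pi\epsilon-i\sin\pi\delta\cosh\pi\epsilon).
\label{Qphase}
\end{equation}
Also $y^\delta=e^{dx}[1+O_x(y^3)]$. Hence
\begin{equation}
\hat a\simeq Ae^{dx}(1-i\delta/\epsilon),\qquad b\simeq Be^{2dx}(1-2i\delta/\epsilon),\qquad \delta/\epsilon\simeq-\frac{d}{2m}y^{3/2},
\label{approx}
\end{equation}
where real and imaginary parts each have relative error $O_x(y^3)$. Eq.~(\ref{Qphase}) also gives the exact relations
\begin{equation}
\frac{\Rea a}{\Ima a}=\frac{e^{-2\pi\epsilon}-\cos2\pi\delta}{\sin2\pi\delta},\qquad
\frac{\Rea b}{\Ima b}=\frac{1-\cos2\pi\delta\cosh2\pi\epsilon}{\sin2\pi\delta\,\sinh2\pi\epsilon},\qquad
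\frac{\Ima\hat a}{\Ima a}=\frac{1+e^{-2\pi\epsilon}}{2\cos\pi\delta}.
\label{phases}
\end{equation}

{\em Proof of (\ref{halfexact}).} The half-integral part is the part odd under $\epsilon\to-\epsilon$ at fixed $y$ and $\log y$. This substitution fixes $\delta$ and conjugates $\hat a$ and $b$. Its effect on $\Rea\cG$ is therefore to replace $a=e^{-i\pi\delta}\hat a$ by $a'=e^{i\pi\delta}\hat a$. Half the difference is
\begin{equation}
\frac g2\Rea\left[\frac{(1+a)(1+b)}{1-ab}-\frac{(1+a')(1+b)}{1-a'b}\right]=\frac g2\Rea\frac{(a-a')(1+b)^2}{(1-ab)(1-a'b)} .
\end{equation}
Since $a-a'=-2i\hat a\sin\pi\delta$, this is (\ref{halfexact}).

{\em Proof of (\ref{halfflux}).} By (\ref{R2flux}) and (\ref{phases}), the summand in (\ref{halfflux}) is $g\sin\pi\delta\,|1+b|^2\Ima\hat a/|1-ab|^2$. Subtracting it from (\ref{halfexact}) leaves $2g\sin\pi\delta\,\Rea\hat a\,\Ima b$, together with terms of degree at least three in $\hat a$, $b$ and their conjugates. Each of the latter contains $g\sin\pi\delta$, both $A$ and $B$, and an imaginary part, which costs a factor $y^{3/2}$. The difference is therefore
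\begin{equation}
-\frac{4\pi\delta^2}{\epsilon}\,gAB\,e^{3dx}\,[1+O_x(y)].
\end{equation}
For the $(2,2)$ mode, (\ref{22}) and $3d=856/35$ give the explicit term in (\ref{halfflux}). For all other modes the difference is $O_x(y^{25/2})$.

{\em Proof of (\ref{intflux}).} By (\ref{R2flux}) and (\ref{phases}), the summand in (\ref{intflux}) is
\begin{equation}
g\,\frac{|1+b|^2\Rea a+|1+a|^2\Rea b}{|1-ab|^2}=g\,[\Rea a+\Rea b+4\Rea a\Rea b+AB\,O_x(y)].
\end{equation}
On the other hand, $\Rea\cG=g\,[1+\Rea a+\Rea b+2\Rea(ab)+AB\,O_x(y)]$. The difference is $g-2gABe^{3dx}[1+O_x(y)]$. The terms $g$ join the non-radiative modes and the regularization parameter in $\Delta U_0$. Eq.~(\ref{22}) then gives (\ref{intflux}), completing Result 3.

{\em Proof of Result 4.} Eqs.~(\ref{R2flux}), (\ref{approx}) and (\ref{phases}) give
\begin{equation}
\frac{32}{5m}y^{7/2}U^2\eta_{\ell m}=I_\infty=\frac{d}{2m}y^{3/2}gA\,e^{dx}\,[1+\pi\epsilon+O_x(y^3)].
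\end{equation}
Comparing the first three integral powers of $y$ gives $gA=\frac{64}{5d}y^2(e_0+e_1y+e_2y^2)+O(y^5)$. Since $gB=O(y^6)$, Eqs.~(\ref{R2}) and (\ref{halfexact}) yield
\begin{align}
\Delta U&=\Delta U_0+\frac{64}5y^2\sum_{\ell m}\frac{e^{dx}}d\,(e_0+e_1y+e_2y^2)+O_x(y^5),\\
\Delta U^{\rm half}&=-\frac{32\pi}5y^{13/2}\sum_{\ell m}\frac{d\,e^{dx}}m\,(e_0+e_1y+e_2y^2)+O_x(y^{19/2}).
\end{align}
These equations bound the power of $\log R$ at each order. Their coefficients of $x^k$ are (\ref{topint}) and (\ref{tophalf}).

It remains to show that the sums never vanish. For $j=0$ there is only one term. For $j=1,2$, let $q$ be the exponent of $d$. Direct evaluation from Table~\ref{table} shows that the sums are negative in the following ranges:
\begin{equation}
\begin{array}{c|cc}
 & j=1 & j=2\\ \hline
\sum e_jd^{\,q} & \ 0\le q\le1\ & \ 0\le q\le4\\
\sum e_jd^{\,q}/m & 1\le q\le2 & \ 1\le q\le5
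\end{array}
\end{equation}
The largest $d$ belongs to $(3,3)$ for $j=1$ and to $(4,4)$ for $j=2$, and its term is positive. At the next value of $q$, that term alone exceeds the modulus of the sum of the negative terms. The ratios are about $1.21$ and $1.15$ in the first row, and $1.10$ and $1.12$ in the second. These ratios increase with $q$, so all later sums are positive. This completes Result 4.

\subsection{Comparison with known coefficients}

The following comparisons were made by hand.

For Result 1, the leading $(2,2)$ values are $F^\infty=\frac{32}5y^5$, $F^H=\frac{32}5y^9$ and $\cT=\frac{256}{225}\omega^6$ \cite{PS,Page}. Eq.~(\ref{R1}) gives $\Delta U_{22}=\frac34y$. This is the $\ell=2$, $m=\pm2$ part of the particle's Newtonian potential, recovered from dissipative data alone.

Eqs.~(\ref{topint}) and (\ref{tophalf}) give
\begin{equation}
c_{4,1}=\frac{64}5,\quad c_{5.5,0}=-\frac{13696\pi}{525},\quad c_{6,1}=-\frac{51256}{567},\quad c_{8,2}=-\frac{27016}{2205},\quad c_{10,3}=\frac{23447552}{165375},
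\end{equation}
as found by SFW. The other seven logarithmic or half-integral coefficients in their analytic series agree to at least six significant figures. We also find $c_{10.5,1}=5013.36$, where their fit gave $5013.2$.

A sharper test is the $(2,2)$ mode of JSW. Expanding (\ref{S}) gives, with $\zeta_k=\zeta(k)$,
\begin{align}
\frac{\Rea(e^{-i\pi\delta}S_\infty)}{2\delta}=e^{2\delta\cL_m}\Big\{&\frac1{2\delta}-\frac52\zeta_2\delta+\frac73\zeta_3\delta^2+\epsilon^2\Big(\zeta_3-\frac32\zeta_4\delta\Big)-\zeta_5\epsilon^4\nonumber\\
&-\frac{\pi\delta}{2\epsilon}(1-\zeta_2\delta^2)-\pi\delta\epsilon(\zeta_2+\zeta_3\delta)+\pi\zeta_4\delta\epsilon^3+O(\epsilon^6)\Big\}.
\label{C1}
\end{align}
These are the eleven terms that JSW inferred in their Eq.~(18). The terms $gb$ and $2gab$ give the first occurrences of four further structures:
\begin{equation}
-\frac{64}5y^9\log2y,\qquad \frac{2^9\,107}{525}y^{12}\log^22y,\qquad -\frac{2^{13}107^2}{3^35^37^2}y^{15}\log^32y,\qquad \frac{2^{16}}{75}y^{13}\cL_2\log2y.
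\end{equation}
All four appear in the remainder left by their first factorization. (They expand $\Delta U/U$, which does not affect a first occurrence.)

That factorization subtracts a multiple of (\ref{C1}), fixed by the coefficient of $\cL_2$. The leading half-integral remainder should then come from $2gAB\Rea[e^{-i\pi\delta}S_\infty(S_H-1)]$. Omitting relative corrections that are rational series in $y$ or are $O_x(y^4)$, it is
\begin{equation}
-\frac{4096\pi}{75}\,y^{23/2}\Big(1+\frac{\pi^2\epsilon^2}3\Big)e^{2\delta\cL_2}\big(3e^{2\delta\log2y}-1\big).
\end{equation}
This contains
\begin{equation}
-\frac{2^{13}\pi}{75}y^{23/2}+\pi\Big[\frac{2^{17}107}{3^25^37}\cL_2+\frac{2^{16}107}{3\cdot5^37}\log2y-\frac{2^{17}}{225}\pi^2\Big]y^{29/2}.
\end{equation}
All four coefficients agree with the 10.5 pN and 13.5 pN terms of JSW. Together with the $\cL_2\log2y$ term, they test the coupling between the horizon and the wave zone.

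\section{Discussion}

Eq.~(\ref{halfexact}) shows where the half-integral terms found by SFW come from. Apart from the phase $e^{-i\pi\delta}$, a mode is a series in $i\epsilon$ with real coefficients, and its real part would contain only integral orders. The phase arises when the outgoing-wave condition is imposed on a solution of non-integral angular momentum. It vanishes with $\delta=O(\epsilon^2)$, which places the first half-integral term three orders beyond the 2.5 pN radiation reaction.

The results carry over to other conservative quantities. Up to algebraic functions of $y$, the self-force correction to the inverse redshift factor is $z_{\rm SF}=-\Delta U/U^2$. The correction to the specific binding energy is then $\frac12z_{\rm SF}-\frac y3\,dz_{\rm SF}/dy$ \cite{LBB}, and the correction to the effective-one-body radial potential is $-\Delta U/U^3$ \cite{BBL}. For example, the coefficients in the energy that correspond to (\ref{topint}) and (\ref{tophalf}) are obtained by taking the $e_j$ from $\eta_{\ell m}$ instead of $U^2\eta_{\ell m}$ and multiplying by $(2n-1)/6$. At $n=4$, $5.5$ and $7$ this reproduces the values in \cite{BFLS}.

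We have not found closed forms for the rational series $g$, $A$ and $B$, which must still be generated order by order. The logarithm-free coefficients of integral order also require the infinite sum of $g$ over all modes, so we give no new complete coefficient of that kind. Eq.~(\ref{R1}) uses only the product form (\ref{mode}), the reality of $L$ and energy balance. It is therefore natural to look for an analogue for circular equatorial orbits of a Kerr black hole, which we have not treated.

\end{document}
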